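\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\sym}{\operatorname{sb}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title[Functorial relationships between $QH^*(X)$ and $QH^*(Y)$]{Functorial relationships between $QH^*(X)$ and $QH^*(Y)$\\ for smooth morphisms and for all morphisms to $G/P$}
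\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Y$ be a morphism of smooth projective varieties such that $f$ is smooth or $Y$ is a flag variety. We show that the Leray filtration of $f$ respects the quantum product of $X$. If $Y$ is simply connected, then $f^*$ extends to a canonical morphism from $QH^*(Y)$ to the associated graded algebra. We determine when this morphism is injective. After localization, the graded algebra is the tensor product of the quantum cohomology rings of the base and of a general fibre.
\end{abstract}

\maketitle

\section{Introduction}

The small quantum cohomology ring $QH^*(X)$ of a smooth projective variety deforms the cup product by counts of rational curves. A morphism $f:X\to Y$ does not usually induce a ring homomorphism $QH^*(Y)\to QH^*(X)$. A substitute is known for the projection $G/B\to G/P$ of flag varieties. Peterson's comparison formula, proved by Woodward \cite{Wo}, gives a linear injection $QH^*(G/P)\to QH^*(G/B)$. Leung and Li \cite{LL} constructed a filtration of Leray type on $QH^*(G/B)$. They showed, under a hypothesis on $P/B$, that the injection becomes multiplicative in the associated graded algebra. Li \cite{Li} removed the hypothesis, and Huang and Li \cite{HL} gave an equivariant version for $P/B\cong\PP^1$. These proofs are combinatorial, and Li asked for a conceptual explanation. Our main result, stated precisely in Theorem \ref{thmmain}, shows that the total space need not be homogeneous at all.

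\bigskip
\noindent\textbf{Main Theorem.} {\itshape Let $f:X\to Y$ be a morphism of smooth projective varieties. Suppose either that $Y=G/P$, with $f$ arbitrary, or that $f$ is smooth and $Y$ is simply connected. Then the Leray filtration of $f$ extends to a multiplicative filtration of $QH^*(X)$, and $f^*$ extends to a canonical morphism of algebras $\Psi$ from $QH^*(Y)$ to the associated graded algebra. If $f$ is smooth, then $\Psi$ is injective.}
\bigskip

\noindent In the first case $f$ may have singular fibres, and need not be flat or surjective. In the second case the fibres may vary in moduli, and no positivity is required of $X$, $Y$ or the fibres. The Main Theorem of \cite{Li} follows by taking $X=G/B$ (Corollary \ref{corLi}). We also obtain the following more complete picture, in which $F$ is a general fibre.

\begin{thm}\label{thmintro} In {\upshape(1)} and {\upshape(2)}, let $f$ be as in the Main Theorem.
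\begin{enumerate}
\item Counting sections of $f$ over rational curves of class $d$ gives elements $S_F(d)\in QH^*(F)$ which are multiplicative in $d$. The morphism $\Psi$ is injective if and only if none of them vanishes.
\item After inverting the quantum variables of $Y$, the associated graded algebra is the tensor product of $QH^*(Y)$ and $QH^*(F)$, with $q^d$ identified with $S_F(d)$. If $f$ is smooth, nothing has to be inverted.
\item For a smooth morphism over a base with any fundamental group, the filtration is still multiplicative. The graded algebra is the quantum cohomology of $Y$ with coefficients in the local system $QH^*(F)$.
\item For a fixed $Y=G/P$, the morphism $\Psi$ lifts for every $f$ to a localized completion of $QH^*(X)$ if and only if $QH^*(G/P)[q^{-1}]$ is a smooth algebra.
\end{enumerate}
\end{thm}

\noindent Here is a small example with a singular fibre.

\begin{example}
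Let $X$ be the blow-up of $\PP^2$ at two points. Its $(-1)$-curves form a chain $E_1,E_2,E_3$, and we put $q_i=q^{E_i}$. Let $f:X\to\PP^1$ be the conic bundle with fibre class $x=E_2+E_3$. The filtration gives weight $0$ to $1$ and $x$, weight $2$ to $E_1,E_3,[\mathrm{pt}],q_2,q_3$, and weight $-2$ to $q_1$. We have
$$x\star x=q_1(E_1+q_2),\qquad E_1\star E_3=q_2E_2 .$$
Thus $\Psi$ sends the point class of $\PP^1$ to $x$, and $q$ to $s:=q_1(E_1+q_2)$. The restriction of $s$ to a general fibre is not nilpotent, so $\Psi$ is injective. The product $s\star E_3=q_1q_2x$ has weight $0<2$, so it vanishes in the graded algebra. Inverting $s$ therefore kills the class coming from the singular fibre, and the rank drops from $5$ to $2\cdot2$.
\end{example}

The statement is false for general morphisms. In section \ref{subsecsharp} we give a double cover whose filtration is not multiplicative, a smooth morphism with monodromy for which $\Psi$ does not exist, and a morphism to $\PP^1$ for which $\Psi$ is not injective. We leave open whether the criterion in (1) is satisfied by every morphism onto $G/P$ with rationally connected general fibre.

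Our proof rests on one observation. The curves in $X$ lying over a family of curves in $Y$ define morphisms between pull-backs of the complex $Rf_*\Q$, and such morphisms respect truncations. Constant curves in $Y$ give the vertical quantum product of Astashkevich and Sadov \cite{AS} (see also \cite{Co}), whose relevance was anticipated in \cite{Li}. The comparison of virtual classes follows Behrend \cite{Be2} and Manolache \cite{Ma1,Ma2}. For smooth $f$, the section counts are the elements introduced by Seidel \cite{Se}, and we use his theorem in the general form of \cite{LMP,Mc}.

Outside flag varieties, the closest earlier results are McDuff's identities for fibrations over $S^2$ \cite{Mc} and Hyvrier's product formula \cite{Hy}, which was suggested in \cite{LM}. That formula concerns Hamiltonian fibrations, and it assumes relative semipositivity, an indecomposability condition on the class in the base, and special insertions. Corollary \ref{corproduct} removes these assumptions for projective varieties over a simply connected base. For projective bundles, Iritani and Koto \cite{IK} prove a decomposition which goes beyond the associated graded algebra.

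Section 2 fixes notations and states the results. Section 3 proves them, apart from the lifting criterion. In section 4 we recover Li's theorem, prove the lifting criterion and give the counterexamples. A lemma on virtual classes is proved in section 5.

\section{Main results}

\subsection{Notations}
Varieties are complex, cohomology and Chow groups have rational coefficients, and products follow the Koszul sign rule. Let $f:X\to Y$ be a morphism of connected smooth projective varieties, and put $m=\dim X-\dim Y$. We denote by $F$ the fibre over a regular value; it may be disconnected or empty. We consider two hypotheses.
\begin{enumerate}
\item[(H1)] The morphism $f$ is smooth.
\item[(H2)] $Y=G/P$, where $G$ is a simply connected semisimple group and $P$ is a proper parabolic subgroup.
\end{enumerate}

Curve classes on $Y$ are elements of $H_2(Y,\Z)$. On $X$, we identify two integral classes if their difference is a torsion class killed by $f_*$. Let $\Eff(X)$ be the monoid generated by the classes of rational curves. Let $\Lambda_X$ be the ring of series $\sum_{\beta\in\Eff(X)}a_\beta q^\beta$ on whose support $c_1(X)\cdot\beta$ takes finitely many values. Then $QH^*(X)=(H^*(X)\otimes\Lambda_X,\star)$ is graded by $\deg q^\beta=2c_1(X)\cdot\beta$. We define $\Eff(Y)$, $\Lambda_Y$ and $QH^*(Y)$ likewise. For a flag variety, $\Lambda_Y$ is the usual polynomial ring. Put
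$$c(\beta):=\big(c_1(X)-f^*c_1(Y)\big)\cdot\beta ,$$
and let $\Lambda\subset\Lambda_X$ consist of the series on whose support $c$ also takes finitely many values. We write $QH^*(F)=H^*(F)\otimes\Lambda$ for the quantum cohomology of $F$ with curve classes pushed forward to $X$.

Let $K=Rf_*\Q$. The increasing Leray filtration is
$$L_a:=\operatorname{Im}\big(H^*(Y,\tau_{\le a}K)\to H^*(X)\big).$$

\begin{defn}
We give $q^\beta$ the weight $2c(\beta)$. That is, we set
$$\cF_k:=\Big\{\sum x_\beta q^\beta\in QH^*(X)\ \Big|\ x_\beta\in L_{k-2c(\beta)}\mbox{ for all }\beta\Big\}.$$
We put $Gr_k:=\cF_k/\cF_{k-1}$ and $Gr:=\bigoplus_{k\in\Z}Gr_k$.
\end{defn}

Thus $Gr=Gr^LH^*(X)\otimes\Lambda$ as a $\Lambda$-module. The union of the $\cF_k$ always contains $H^*(X)\otimes\Lambda$, and it is all of $QH^*(X)$ when $c_1(Y)$ is nef.

\begin{defn}\label{defSeidel}
Let $u:\PP^1\to Y$ be a nonconstant map transverse to $f$, such that $u(0)$ is a regular value with fibre $F$. Then $X_u:=\PP^1\times_YX$ is smooth. The \emph{Seidel element} of $u$ is
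$$S(u):=\sum_\eta q^\eta\,\big(\ev_*[\overline M_{0,1}(X_u,\eta)]^{\vir}\big)\big|_F\ \in QH^*(F).$$
Here $\eta$ runs over the classes of degree one over $\PP^1$, and is pushed forward to $X$ in $q^\eta$.
\end{defn}

Under (H1) every nonconstant $u$ is allowed. Under (H2) a general translate of any nonconstant $u$ is allowed, by Kleiman transversality. We identify monodromy invariant classes on different smooth fibres.

\subsection{Main results}

\begin{thm}\label{thmmain}
Assume {\upshape(H1)} or {\upshape(H2)}. In {\upshape(2)--(4)}, assume also that $Y$ is simply connected.
\begin{enumerate}
\item $\cF_k\star\cF_l\subset\cF_{k+l}$ for all $k,l$.
\item There is a unique homomorphism of monoids $S_F:\Eff(Y)\to(QH^*(F),\star)$, with monodromy invariant values, such that $S_F(u_*[\PP^1])=S(u)$ for every $u$ as in Definition \ref{defSeidel}. It makes $QH^*(F)$ a $\Lambda_Y$-algebra.
\item There is a canonical morphism of graded algebras $\Psi:QH^*(Y)\to Gr_0$ sending each $y\in H^*(Y)$ to the class of $f^*y$. After inverting the $q^d$, $d\in\Eff(Y)$, there is a canonical isomorphism of $QH^*(Y)$-algebras
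$$Gr\ \cong\ QH^*(Y)\otimes_{\Lambda_Y}QH^*(F).$$
Under {\upshape(H1)}, this holds without localization.
\item $\Psi$ is injective if and only if $S_F(d)\ne0$ for all $d\in\Eff(Y)$. This is always the case under {\upshape(H1)}. It is also the case under {\upshape(H2)} if $f$ is surjective and its critical values have codimension at least two.
\end{enumerate}
\end{thm}

Under (H1), the rings $QH^*(f^{-1}(y))$ form a local system of algebras $(\cQ,\circ)$ on $Y$. If $u:C\to Y$ is a stable map of genus zero, then $u^*\cQ$ is constant, because $C$ is simply connected. We let $S(u)\in\Gamma(C,u^*\cQ)$ be the product of the Seidel elements of the nonconstant components of $u$.

\begin{thm}\label{thmmonodromy}
Assume {\upshape(H1)}, with $\pi_1(Y)$ arbitrary. Then $S(u)$ is locally constant in $u$, and $Gr=H^*(Y,\cQ)$ with the product
$$\xi\star\xi'=\sum_d e_{0*}\Big(\big(e_1^*\xi\circ e_2^*\xi'\circ S\big)\cap[\overline M_{0,3}(Y,d)]^{\vir}\Big).$$
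Here $e_0,e_1,e_2$ are the evaluation maps, and the local systems $e_i^*\cQ$ are identified by parallel transport along the curves.
\end{thm}

One may ask whether the passage to $Gr$ is necessary. Assume (H2), let $q_1,\dots,q_r$ be the quantum variables of $Y$, and put $D:=QH^*(Y)[(q_1\cdots q_r)^{-1}]$. Choose an even element $s\in\cF_0$ representing $\Psi(q_1\cdots q_r)$. The ring
$$\widehat{\mathcal A}_f:=\varprojlim_k\ (\cF_0/\cF_{-k})[s^{-1}]$$
does not depend on this choice. A \emph{lift} of $\Psi$ is a ring homomorphism $D\to\widehat{\mathcal A}_f$ which reduces to $\Psi:D\to Gr_0[s^{-1}]$.

\begin{thm}\label{thmlift}
For $Y=G/P$ the following are equivalent.
\begin{enumerate}
\item $D$ is a smooth $\Q$-algebra.
\item $\Psi$ has a lift for every morphism $f:X\to Y$.
\item $\Psi$ has a lift for the projection $G/B\to G/P$.
\end{enumerate}
\end{thm}

Condition (1) holds for Grassmannians of type $A$, by semisimplicity \cite{Ab}. It fails for the symplectic Grassmannians $IG(2,2n)$ with $n\ge3$, for which $D$ is not reduced \cite{CMPS}.

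\section{Proofs of Theorems \ref{thmmain} and \ref{thmmonodromy}}

We assume (H1) or (H2) throughout. We first state five propositions, then prove them, and deduce the theorems in section \ref{subsecend}.

Put $\mathcal H=\bigoplus_aR^af_*\Q[-a]$ and $\cQ=\mathcal H\otimes\Lambda$, regarded as graded sheaves. Then $E:=H^*(Y,\mathcal H)$ is the second page of the Leray spectral sequence. The morphism $\tau_{\le a}K\to R^af_*\Q[-a]$ assigns to each $\tilde x\in H^*(Y,\tau_{\le a}K)$ a \emph{symbol} $\sym(\tilde x)\in E$. Let $Z\subset E$ be the span of all symbols. The symbol of $\tilde x$ determines its class in $L_a/L_{a-1}$, so we obtain a surjection
\begin{equation}\label{eqpr}
Z\otimes\Lambda\longrightarrow Gr .
\end{equation}
Under (H1), we have $Z=E$ and \eqref{eqpr} is bijective, by Deligne's degeneration theorem \cite{D1}.

Write $N_n(d)=\overline M_{0,n+1}(Y,d)$ and $M_n(\beta)=\overline M_{0,n+1}(X,\beta)$, with markings $0,\dots,n$. We always take $d=f_*\beta$, and we require $n\ge2$ if $d=0$. A \emph{family} is a morphism $u:V\to N_n(d)$, where $V$ is a smooth separated Deligne--Mumford stack of finite type and pure dimension. Its evaluation maps are $e_i:V\to Y$. We call the family \emph{transverse} if $e_0$ is transverse to $f$. Under (H1) every family is transverse.

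For each $(n,d)$ we fix transverse families $u_j$ with proper bases $V_j$, and rational numbers $r_j$, such that
\begin{equation}\label{eqdecomp}
[N_n(d)]^{\vir}=\sum\nolimits_jr_j\,u_{j*}[V_j].
\end{equation}
Under (H1), we take smooth projective varieties that are generically finite over the components of a cycle representing the virtual class. Under (H2), the stack $N_n(d)$ is nonempty, unobstructed and irreducible for $d\in\Eff(Y)$ \cite{FP,KP}, and $e_0$ is smooth because it is $G$-equivariant. We then take the single family $V=N_n(d)$.

\begin{prop}\label{propoperations}
Every transverse family $u$ determines a $\Lambda$-multilinear morphism of sheaves
$$\mu_u:e_1^*\cQ\times\dots\times e_n^*\cQ\longrightarrow e_0^*\cQ,$$
compatible with permutations of the markings $1,\dots,n$, with the following properties.
\begin{enumerate}
\item If $g:V'\to V$ and $ug$ is transverse, then $\mu_{ug}=g^*\mu_u$.
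\item If $u$ is obtained by gluing the marking $0$ of a transverse family $u'$ to the last marking of a transverse family $u''$ over the same base, then
$$\mu_u(\xi_1,\dots,\xi_n)=\mu_{u''}\big(\xi_1,\dots,\xi_k,\mu_{u'}(\xi_{k+1},\dots,\xi_n)\big).$$
\item The family $N_2(0)=Y$ makes $\cQ$ a sheaf of graded commutative unital algebras, with product denoted by $\circ$. Its stalk at a regular value is $QH^*(F)$.
\item For a single map $u$ as in Definition \ref{defSeidel}, marked at $0$, the element $\mu_u$ equals $S(u)$.
\end{enumerate}
\end{prop}

If $V$ is smooth and proper, the trace of $e_0$ and the projection formula give Gysin maps $e_{0*}:H^*(V,e_0^*\mathcal E)\to H^*(Y,\mathcal E)$, natural in the complex $\mathcal E$. For $\xi_i\in E\otimes\Lambda$ we put
$$m_d(\xi_1,\dots,\xi_n):=\sum_jr_j\,e_{0*}\mu_{u_j}(e_1^*\xi_1,\dots,e_n^*\xi_n),\qquad \xi_1\bullet\xi_2:=\sum_dm_d(\xi_1,\xi_2).$$
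For degree reasons only finitely many values of $c_1(Y)\cdot d$ contribute to the last sum, so it lies in $E\otimes\Lambda$.

\begin{prop}\label{propleading}
Let $x_i\in H^*(X)$ be the image of $\tilde x_i\in H^*(Y,\tau_{\le a_i}K)$, and put $a=\sum a_i-2c(\beta)$. Then
$$\ev_{0*}\big(\ev_1^*x_1\cdots\ev_n^*x_n\cap[M_n(\beta)]^{\vir}\big)$$
is the image of a class in $H^*(Y,\tau_{\le a}K)$ whose symbol is the coefficient of $q^\beta$ in $m_d(\sym\tilde x_1,\dots,\sym\tilde x_n)$. In particular, $\cF$ is multiplicative, $Z\otimes\Lambda$ is closed under $\bullet$, and \eqref{eqpr} respects the products.
\end{prop}

The next two propositions concern curves over which $f$ is smooth.

\begin{prop}\label{propsmooth}
Assume {\upshape(H1)}. For every pointed stable map $u:C\to Y$ of genus zero, we have $\mu_u(z_1,\dots,z_n)=z_1\circ\dots\circ z_n\circ S(u)$, where the stalks of $\cQ$ are identified along $C$.
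\end{prop}

\begin{prop}\label{propSeidel}
Suppose that $F$ is nonempty and connected. A product in $QH^*(F)$ of Seidel elements of maps avoiding the critical values of $f$ is nonzero. If {\upshape(H1)} holds and $Y$ is simply connected, such a product depends only on the sum of the classes of the maps.
\end{prop}

The last proposition controls the singular fibres. Let $A=\Gamma(Y,\cQ)\subset E\otimes\Lambda$ be the algebra of global sections. Let $A'=A\cap(Z\otimes\Lambda)$, which is the $\Lambda$-span of the sections defined by classes in $H^*(X)$.

\begin{prop}\label{propflag}
Assume {\upshape(H2)}. There are elements $S(d)\in A'$, for $d\in\Eff(Y)$, with the following properties.
\begin{enumerate}
\item $S(0)=1$ and $S(d+d')=S(d)\circ S(d')$. For $s_i\in A$, we have on $N_n(d)$
$$\mu(e_1^*s_1,\dots,e_n^*s_n)=e_0^*\big(s_1\circ\dots\circ s_n\circ S(d)\big).$$
\item $s\bullet\xi=s\circ\xi$ for all $s\in A$ and $\xi\in E\otimes\Lambda$.
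\item There is a class $d_0$ such that, for every point $y\in Y$, the kernel and the cokernel of $A\to\cQ_y$ are killed by $S(d_0)$.
\end{enumerate}
\end{prop}

We will often use the following consequence of proper base change.
\begin{enumerate}
\item[$(*)$] \emph{Pull-back of sheaves along a proper surjection with connected fibres is fully faithful.}
\end{enumerate}

\subsection{Proofs of Propositions \ref{propoperations} and \ref{propleading}}

Composing with $f$ and stabilizing gives a morphism $M_n(\beta)\to N_n(d)$. For a family $u$ over $V$, put
$$M_u(\beta)=V\times_{N_n(d)}M_n(\beta),\qquad X_i=V\times_{e_i,Y}X,$$
and let $\rho_i:M_u(\beta)\to X_i$ be the evaluation maps, which are proper. If $u$ is transverse, then $X_0$ is smooth of dimension $\dim V+m$. The following lemma is proved in section \ref{secappendix}.

\begin{lemma}\label{lemmavirtual}
There are Chow classes $[M_u(\beta)]$, of dimension $\dim V+m+c(\beta)$, with the following properties.
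\begin{enumerate}
\item For the families in \eqref{eqdecomp}, $\sum_jr_j[M_{u_j}(\beta)]$ pushes forward to $[M_n(\beta)]^{\vir}$.
\item $[M_{ug}(\beta)]=g^![M_u(\beta)]$ for $g:V'\to V$.
\item In the situation of Proposition \ref{propoperations}\,{\upshape(2)}, let $\Delta$ be the diagonal of the smooth stack $X_0'$ attached to $u'$, and let $\mathrm{gl}$ be the gluing map. Then
$$[M_u(\beta)]=\sum_{\beta'+\beta''=\beta}\mathrm{gl}_*\Delta^!\big([M_{u'}(\beta')]\times[M_{u''}(\beta'')]\big).$$
\item For the constant three-pointed map to a regular value, these are the usual virtual classes for $F$. For $u$ as in Definition \ref{defSeidel}, they are the classes attached to the morphism $X_u\to\PP^1$ and the identity map of $(\PP^1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{propoperations}]
Since $X_0$ is smooth, the Borel--Moore class of $[M_u(\beta)]$ is a morphism $\Q\to\rho_0^!\Q[-2c(\beta)]$. By adjunction it gives $R\rho_{0*}\Q\to\Q[-2c(\beta)]$. Let $p:M_u(\beta)\to V$ be the projection. Pushing forward to $V$ and using proper base change, we obtain $Rp_*\Q\to e_0^*K[-2c(\beta)]$. Pull-back by $\rho_i$ gives $e_i^*K\to Rp_*\Q$. Together with the cup product, these define a morphism in the derived category of $V$,
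\begin{equation}\label{eqderived}
\tilde\mu_{u,\beta}:e_1^*K\otimes\dots\otimes e_n^*K\longrightarrow e_0^*K[-2c(\beta)].
\end{equation}
Over an open subset $U\subset V$, it acts on classes $x_i\in H^*(X_i|_U)$ by
\begin{equation}\label{eqcorr}
(x_1,\dots,x_n)\longmapsto\rho_{0*}\big(\rho_1^*x_1\cdots\rho_n^*x_n\cap[M_u(\beta)]\big).
\end{equation}
Let $\mu_{u,\beta}$ be the induced map on cohomology sheaves, and set $\mu_u=\sum_{f_*\beta=d}q^\beta\mu_{u,\beta}$. The $\mu_{u,\beta}$ lie in a finite-dimensional space, as the sheaves are constructible. They lower the degree by $2c(\beta)$, so they vanish outside finitely many values of $c(\beta)$. Hence $\mu_u$ is defined over $\Lambda$.

For (1), note that $V'\times_VX_0$ is smooth of the expected dimension. Refined Gysin maps commute with proper push-forward and with cycle classes \cite[Chapters 6 and 19]{Fu}, so (1) follows from Lemma \ref{lemmavirtual}\,(2). Lemma \ref{lemmavirtual}\,(3) says that the correspondence \eqref{eqcorr} for $u$ is the composite of those for $u'$ and $u''$, which gives (2).

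For the family $N_2(0)=Y$, the class $[M_u(\beta)]$ is $[M_2(\beta)]^{\vir}$. So $1$ is a unit for $\circ$, by the fundamental class axiom \cite{Be1}. Commutativity follows from the symmetry in the markings. By $(*)$, the operation on $N_3(0)=\overline M_{0,4}\times Y$ is pulled back from $Y$. Restricting it to the boundary points of $\overline M_{0,4}$ and using (2), we get associativity. The statements on stalks and on $S(u)$ follow from Lemma \ref{lemmavirtual}\,(4) and base change, the latter applied to $X_u\to\PP^1$ with $N_0(1)=\PP^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propleading}]
By transversality, $e_{0*}:H^*(V_j,e_0^*K)\to H^*(Y,K)$ is the Gysin map of $X_0\to X$. By Lemma \ref{lemmavirtual}\,(1), the class in question is therefore
$$\sum\nolimits_jr_j\,e_{0*}\tilde\mu_{u_j,\beta}(e_1^*x_1,\dots,e_n^*x_n).$$
The complex $\bigotimes_ie_i^*\tau_{\le a_i}K$ has no cohomology above degree $\sum a_i$. Hence the restriction of \eqref{eqderived} to it factors uniquely through a morphism
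$$\bigotimes\nolimits_ie_i^*\tau_{\le a_i}K\longrightarrow(e_0^*\tau_{\le a}K)[-2c(\beta)],$$
which induces $\mu_{u_j,\beta}$ on the cohomology sheaves in degree $\sum a_i$. Apply this morphism to the $e_i^*\tilde x_i$, and then apply $e_{0*}$. Since $e_{0*}$ is natural in the coefficients, the resulting class has the required image and symbol. The last assertions are the case $n=2$.
\end{proof}

\subsection{Proofs of Propositions \ref{propsmooth} and \ref{propSeidel}}

\begin{proof}[Proof of Proposition \ref{propsmooth}]
Fix a nonconstant stable map $u:C\to Y$ without markings. The fibre $C[n]$ of $N_n(d)\to\overline M_{0,0}(Y,d)$ over $u$ is an iterated universal curve. So it is a connected projective scheme, on which all $e_i$ factor through $C$. The sheaves $e_i^*\cQ$ are thus constant on $C[n]$, with the same fibre $\Gamma(C,u^*\cQ)$. Apply Proposition \ref{propoperations}\,(1) to the normalizations of curves in $C[n]$ and to their points. It follows that $\mu$ is the same multilinear map at every point of $C[n]$. For $n=0$ it is an element, which we call $S'(u)$.

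Take a point of $C[n]$ at which the markings lie on a chain of contracted components, each with three special points, attached to $C$ at one point. Proposition \ref{propoperations}\,(2) gives $\mu(z_1,\dots,z_n)=z_1\circ\dots\circ z_n\circ S'(u)$. For constant maps, the same argument on $\overline M_{0,n+1}$ gives this formula with $S'=1$.

It remains to show that $S'(u)=S(u)$. If $C$ is irreducible, this is Proposition \ref{propoperations}\,(4); in particular $S(u)$ does not depend on the marked point. Otherwise, insert at a node of $C$ a contracted component carrying the marking $0$. We get $S'(u)=S'(u')\circ S'(u'')$, where $u'$ and $u''$ are the stabilizations of the two halves. Each has fewer nonconstant components than $u$, and we conclude by induction.
\end{proof}

We recall the result that we need from symplectic topology. Let $(F,\omega)$ be a closed connected symplectic manifold of dimension $2m$. A class $\phi\in\pi_1\mathrm{Ham}(F,\omega)$ defines a fibration over $S^2$. It has a vertical Chern class $c_\phi$, and a coupling class $\omega_\phi$ which extends $[\omega]$ and satisfies $\omega_\phi^{m+1}=0$. For a section class $\eta$, define $S_\eta\in H^*(F)$ by one-point invariants as in Definition \ref{defSeidel}. Then
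$$\phi\longmapsto\mathcal S(\phi):=\sum\nolimits_\eta S_\eta\,z^{c_\phi(\eta)}t^{\omega_\phi(\eta)}$$
is a homomorphism to the units of the quantum cohomology of $F$ over the universal Novikov ring \cite{Se,LMP,Mc}; see \cite{MT} for this formulation. We also use that algebraic and symplectic Gromov--Witten invariants of smooth projective varieties agree \cite{LT,Si}.

\begin{proof}[Proof of Proposition \ref{propSeidel}]
Choose a K\"ahler form $\omega$ on $X$ whose class is injective on $H_2(X,\Z)$ modulo torsion. The substitution $\nu:q^\beta\mapsto z^{c(\beta)}t^{\omega(\beta)}$ is a ring homomorphism on $QH^*(F)$. For each $d$, it is injective on the series supported on $f_*^{-1}(d)$.

Let $u$ have class $d$ and avoid the critical values. The pull-back of $\omega$ makes $X_u\to\PP^1$ a Hamiltonian fibration, defined by some $\phi_u$. Its coupling class is $[\omega]-\kappa(d)[F]$, where
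$$\kappa(d)=\frac{f_*[\omega^{m+1}]\cdot d}{(m+1)\int_F\omega^m}.$$
Thus $\nu(S(u))=t^{\kappa(d)}\mathcal S(\phi_u)$ is a unit, which proves the first claim.

If (H1) holds and $Y$ is simply connected, then the structure group of $X\to Y$ reduces to $\mathrm{Ham}(F,\omega)$ \cite{LM}. So $\phi_u$ is the image of $d$ under the homomorphism $H_2(Y,\Z)=\pi_2(Y)\to\pi_1\mathrm{Ham}(F,\omega)$. Since $\kappa$ is linear, the image under $\nu$ of a product of Seidel elements depends only on the sum of their classes. The second claim follows from the injectivity of $\nu$ noted above.
\end{proof}

\subsection{Proof of Proposition \ref{propflag}}

We use a connectedness argument which appears in \cite{BCMP}. Let $N$ be an irreducible proper $G$-stack, mapping equivariantly onto a smooth projective $G$-variety that has a dense orbit with connected stabilizer. Then the fibres of this map are connected. Indeed, the finite part of the Stein factorization is irreducible, so over the dense orbit it is a single orbit. This orbit maps isomorphically because the stabilizer is connected, and a finite birational morphism to a smooth variety is an isomorphism.

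This applies to $e_0:N_n(d)\to Y$. Moreover, $Y\times Y$ has a dense orbit, whose stabilizer is an intersection of two parabolic subgroups and hence is connected. Let $d_0$ be the class of a chain of rational curves joining the two points of a pair in this orbit. Then
\begin{equation}\label{eqtwopoint}
(e_0,e_1):N_1(d_0)\longrightarrow Y\times Y
\end{equation}
is surjective, and so it has connected fibres.

\begin{proof}[Proof of Proposition \ref{propflag}]
Put $S(0)=1$. For $d\ne0$, the section $\mu$ on $N_0(d)$ equals $e_0^*S(d)$ for a unique $S(d)\in A$, by $(*)$. For $n=0$, the morphism \eqref{eqderived} gives a class $\theta_\beta\in H^*(N_0(d),e_0^*\tau_{\le-2c(\beta)}K)$, whose symbol is the coefficient of $q^\beta$ in $e_0^*S(d)$. A suitable multiple $h$ of a power of an ample class on the coarse space of $N_0(d)$ satisfies $e_{0*}h=1$. The symbol of $e_{0*}(h\,\theta_\beta)$ is then the coefficient of $q^\beta$ in $S(d)$. Hence $S(d)\in A'$.

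(1) By $(*)$, the section $\mu(e_1^*s_1,\dots,e_n^*s_n)$ is pulled back from $Y$. So it can be computed on any family whose map $e_0$ is smooth and surjective. For $d\neq 0$, take the family $N_0(d)\to N_n(d)$ which attaches a chain of contracted components, each with three special points. For $d=0$, take such a chain alone, over $Y$. Proposition \ref{propoperations} gives the stated formula. Similarly, the family $N_0(d)\times_YN_0(d')\to N_0(d+d')$, which joins two curves by a contracted component carrying the marking, gives $S(d+d')=S(d)\circ S(d')$.

(2) Let $d\ne0$, and let $\varphi:N_2(d)\to N_1(d)$ forget the marking $1$. The sheaves $e_2^*\cQ$ and $e_0^*\cQ$ are pulled back by $\varphi$. By $(*)$, so is the morphism $\mu(e_1^*s,-)$ between them. Thus the class $\mu(e_1^*s,e_2^*\xi)$ is pulled back by $\varphi$. Since $\varphi$ has relative dimension one, $\varphi_*1=0$, and so $m_d(s,\xi)=0$. Only $m_0(s,\xi)=s\circ\xi$ remains.

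(3) Applying $(*)$ to \eqref{eqtwopoint}, we see that $\mu:e_1^*\cQ\to e_0^*\cQ$ descends to a morphism $\Phi:\mathrm{pr}_1^*\cQ\to\mathrm{pr}_0^*\cQ$ on $Y\times Y$. On $\mathrm{pr}_1^{-1}(y)\cong Y$, it maps the constant sheaf with fibre $\cQ_y$ to $\cQ$. In other words, it gives a map $\Phi_y:\cQ_y\to A$. By (1),
$$\Phi_y(s_y)=s\circ S(d_0)\qquad\mbox{for }s\in A .$$
The family $N_0(d_0)\to N_1(d_0)$ used in (1) covers the diagonal of $Y\times Y$. On it, $\mu$ is multiplication by $e_0^*S(d_0)$, by Proposition \ref{propoperations}\,(2). Hence
$$\Phi_y(z)_y=z\circ S(d_0)_y\qquad\mbox{for }z\in\cQ_y .$$
These two identities give the claims on the kernel and the cokernel.
\end{proof}

\subsection{End of the proofs}\label{subsecend}

Theorem \ref{thmmain}\,(1) is contained in Proposition \ref{propleading}.

\begin{proof}[Proof of Theorem \ref{thmmonodromy}, and of Theorem \ref{thmmain} under {\upshape(H1)}]
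By Proposition \ref{propsmooth}, $S$ agrees on every family with the section $\mu(1,1)$ of the local system $e_0^*\cQ$. As $N_2(d)$ is the image of finitely many proper families, $S$ is locally constant on it. By Proposition \ref{propleading}, $Gr=(E\otimes\Lambda,\bullet)$. Proposition \ref{propsmooth} and \eqref{eqdecomp} turn the definition of $\bullet$ into the formula of Theorem \ref{thmmonodromy}.

Now let $Y$ be simply connected. Then $F$ is connected and $\cQ$ is constant. Proposition \ref{propSeidel} gives (2). It also shows that $S_F(d)\ne0$, and that $S=S_F(d)$ on all of $N_n(d)$. So $Gr=H^*(Y)\otimes QH^*(F)$, with the product of $QH^*(Y)\otimes_{\Lambda_Y}QH^*(F)$. We define $\Psi(\sum y_dq^d)=\sum y_d\otimes S_F(d)$. It preserves degrees, because the coefficient of $q^\beta$ in $S_F(d)$ has degree $-2c(\beta)$. It is injective, because different $d$ involve disjoint sets of monomials $q^\beta$.
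\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain} under {\upshape(H2)}]
Let $S_F(d)$ be the restriction of $S(d)$ to $F$. Then (2) follows from Propositions \ref{propflag}\,(1) and \ref{propoperations}\,(4).

By Propositions \ref{propleading} and \ref{propflag}\,(2), $A'$ is a subalgebra of $A$. We make it a $\Lambda_Y$-algebra by $q^d\mapsto S(d)$. By Proposition \ref{propflag}\,(1) and the projection formula, the composite
$$\Theta:\ QH^*(Y)\otimes_{\Lambda_Y}A'=H^*(Y)\otimes A'\longrightarrow Z\otimes\Lambda\longrightarrow Gr$$
is a morphism of graded algebras. We define $\Psi$ as its restriction to $QH^*(Y)$.

Let $I$ be the kernel of $A'\to QH^*(F)$. We claim that
\begin{equation}\label{eqkernel}
[\mathrm{pt}]\otimes I\ \subset\ \ker\Theta\ \subset\ H^*(Y)\otimes I .
\end{equation}
Let $\iota:F\to X$ be the inclusion. The first inclusion in \eqref{eqkernel} follows from $f^*[\mathrm{pt}]\cup x=\iota_*\iota^*x$. For the second, we use two theorems of Deligne \cite[4.1.1, 4.2.6]{D2}: the image of $\iota^*$ is the space of monodromy invariants, and the monodromy representation is semisimple. Together they show that the Poincar\'e pairing is nondegenerate on the image of $\iota^*$. Thus $\iota_*\iota^*x=0$ implies $\iota^*x=0$.

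Now $\Theta$ is the $\Lambda$-linear extension of a bigraded $\Q$-linear map. So it suffices to consider a relation $\sum_if^*y_i\cup x_i\in L_{k-1}$, where the $y_i$ form a basis of some $H^p(Y)$ and $x_i\in H^k(X)$. Multiplying by the Poincar\'e dual basis, we find that each $\iota_*\iota^*x_i$ lies in $L_{k-1}\cap H^{2\dim Y+k}(X)$. This space is zero, because $Y$ has cohomological dimension $2\dim Y$. Hence $\iota^*x_i=0$ for all $i$, and \eqref{eqkernel} is proved.

Next we invert $s=S(d_0)$. By Proposition \ref{propflag}\,(3), $A[s^{-1}]=QH^*(F)[s^{-1}]$. By the first theorem of Deligne, $A'$ and $A$ have the same image in $QH^*(F)$. Therefore
$$A'[s^{-1}]=A[s^{-1}]=QH^*(F)[s^{-1}],$$
and $\Theta[s^{-1}]$ is injective by \eqref{eqkernel}. Proposition \ref{propflag}\,(3) also shows that $s$ kills the kernel and the cokernel of the morphism from the constant sheaf $A$ to $\cQ$. Hence $H^*(Y)\otimes A'\to E\otimes\Lambda$ becomes surjective after inverting the operator $s\circ$. This map factors through $Z\otimes\Lambda$, and $s\circ=s\bullet$ by Proposition \ref{propflag}\,(2). So $\Theta[s^{-1}]$ is surjective. Inverting the remaining $S(d)$ gives (3).

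Different $d$ involve disjoint sets of monomials $q^\beta$. So $\Psi$ is injective if and only if each map $y\mapsto\Theta(y\otimes S(d))$ is injective on $H^*(Y)$. By \eqref{eqkernel}, this means that $S_F(d)\ne0$ for all $d$.

Finally, let $f$ be surjective with critical values of codimension at least two. The set of regular values is then simply connected, so $F$ is connected. A general translate of the union of the Schubert lines avoids the critical values, and the classes of these lines generate $\Eff(Y)$. Proposition \ref{propSeidel} gives $S_F(d)\ne0$ for all $d$.
\end{proof}

Allowing more markings gives a product formula for Gromov--Witten invariants. We state it for even classes, to avoid signs.

\begin{cor}\label{corproduct}
Let $f$ be smooth, $Y$ simply connected and $n\ge2$. For $0\le i\le n$, let $x_i\in L_{a_i}$ have class $y_i\otimes z_i$ in $L_{a_i}/L_{a_i-1}=H^*(Y)\otimes H^{a_i}(F)$, with $y_i$ and $z_i$ even. If $\sum a_i\le2m+2c(\beta)$, then
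$$\langle x_0,\dots,x_n\rangle^X_\beta=\langle y_0,\dots,y_n\rangle^Y_{f_*\beta}\cdot[q^\beta]\int_Fz_0\star\dots\star z_n\star S_F(f_*\beta),$$
where $[q^\beta]$ denotes the coefficient. Both sides vanish if the inequality is strict.
\end{cor}

\begin{proof}
Integration over $X$ vanishes on $L_{2m-1}$ and induces $\int_Y\otimes\int_F$ on $L_{2m}/L_{2m-1}$. Pair the class of Proposition \ref{propleading} with $x_0$, and apply Proposition \ref{propsmooth}.
\end{proof}

\section{Conclusions for flag varieties, and counterexamples}

\subsection{The projection $G/B\to G/P$}

We use the notations of \cite{Li}. Thus $R_P^+$ is the set of positive roots of the Levi subgroup, $w_P$ is the longest element of its Weyl group $W_P$, and $W^P$ is the set of minimal coset representatives. Curve classes $\lambda$ on $G/B$ lie in the coroot lattice.

For $v\in W^P$ and $w\in W_P$, the Schubert class $\sigma^{vw}$ lies in $L_{2\ell(w)}$ and has symbol $\sigma^v\otimes\sigma^w$ (see \cite{LL}). Since $c(\lambda)=\sum_{\alpha\in R_P^+}\langle\alpha,\lambda\rangle$, our filtration is defined by the weights
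$$\mathrm{wt}_P(q^\lambda\sigma^w)=2\,|\mathrm{Inv}(w)\cap R_P^+|+2\sum\nolimits_{\alpha\in R_P^+}\langle\alpha,\lambda\rangle\qquad(w\in W).$$

By \cite{Wo}, each effective class $d$ on $G/P$ has a unique lift $\lambda_B$ with $\langle\alpha,\lambda_B\rangle\in\{0,-1\}$ for all $\alpha\in R_P^+$, and $\lambda_B$ is represented by a map from $\PP^1$. Let $P'\subset P$ be the parabolic subgroup given by the simple roots of $P$ that vanish on $\lambda_B$. The Peterson--Woodward map is
$$\psi(q^d\sigma^v)=q^{\lambda_B}\sigma^{vw_Pw_{P'}}.$$
The next lemma is in essence the known description of the Seidel elements of flag varieties (cf.\ \cite{CMP}). We prove it using the parabolic reduction of \cite{Wo}.

\begin{lemma}\label{lemmaPW}
For $F=P/B$, we have $S_F(d)=q^{\lambda_B}\sigma^{w_Pw_{P'}}$. Hence $\Psi$ is induced by $\psi$.
\end{lemma}

\begin{proof}
Let $d\ne0$. Choose $\tilde u:\PP^1\to G/B$ of class $\lambda_B$, and put $u=f\tilde u$. Then $X_u$ is the bundle of Borel subalgebras in a bundle $\mathfrak l$ of semisimple Lie algebras, and $\tilde u$ is a section of it. Let $\mathfrak p\subset\mathfrak l$ be the parabolic subbundle of type $P'$ containing $\tilde u$, with nilradical $\mathfrak n$. By the definition of $\lambda_B$, the bundles $\mathfrak n$, $\mathfrak p/\mathfrak n$ and $\mathfrak l/\mathfrak p$ are sums of copies of $\mathcal O(1)$, $\mathcal O$ and $\mathcal O(-1)$ respectively. So the Borel subalgebras contained in $\mathfrak p$ form a trivial bundle $X'\cong\PP^1\times P'/B$, of which $\tilde u$ is a constant section.

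The vertical tangent bundle is a quotient of the pull-back of $\mathfrak l$, so it has no $H^1$ on any stable map of degree one over $\PP^1$. By the construction in section \ref{secappendix}, $[M_u(\beta)]$ is therefore the fundamental class, and sections are dense in $M_u(\beta)$. A component contributes to $S(u)$ only if evaluation at $0$ is generically finite on it.

The group $\exp H^0(\PP^1,\mathfrak n(-0))$ acts on $X_u$ and fixes the fibre over $0$ pointwise. It fixes a section only if that section contains $\mathfrak n$, that is, only if the section lies in $X'$. A nonconstant section of $X'$ is moved by the automorphisms of $\PP^1$ fixing $0$. So only the constant sections of $X'$ can contribute. They have class $\lambda_B$, and they form a component because the tangent space at $\tilde u$ has dimension $\dim P'/B$. Evaluation embeds this component in $P/B$ with class $[P'/B]=\sigma^{w_Pw_{P'}}$.
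\end{proof}

\begin{cor}\label{corLi}
Let $a,b\in QH^*(G/P)$. Every term of $\psi(a)\star\psi(b)-\psi(a\star b)$ has $\mathrm{wt}_P<0$, and has $\mathrm{wt}_{P_1}\le0$ for every parabolic subgroup $P_1$ with $B\subset P_1\subset P$.
\end{cor}

\begin{proof}
The set $\mathrm{Inv}(vw_Pw_{P'})\cap R_P^+=R_P^+\setminus R_{P'}^+$ consists of the roots in $R_P^+$ with $\langle\alpha,\lambda_B\rangle=-1$. Hence $\mathrm{wt}_{P_1}(\psi(q^d\sigma^v))=0$ for every $P_1$. The second claim is now Theorem \ref{thmmain}\,(1) for $G/B\to G/P_1$. The first is the multiplicativity of $\Psi$.
\end{proof}

The filtration of \cite{Li} orders the terms of a given degree lexicographically by their weights $\mathrm{wt}_{P_j}$ along a chain $B\subset P_1\subset\dots\subset P$. So Corollary \ref{corLi} gives the Main Theorem of \cite{Li}, for every choice of the chain.

\subsection{Proof of Theorem \ref{thmlift}}

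The even parts of the rings $(\cF_0/\cF_{-k})[s^{-1}]$ form a tower of commutative rings, whose transition maps are surjective with nilpotent kernels. So (1) implies (2), by the infinitesimal lifting property of smooth algebras. Clearly (2) implies (3).

Assume (3). The ring $R=QH^*(G/B)[q^{-1}]$ is regular. Indeed, by \cite{LS} it is a localization of the rational homology of the affine Grassmannian of $G$, which is a polynomial ring. Let $\cR\subset R[t^{\pm1}]$ be the span of the elements $t^kq^\lambda\sigma^w$ with $k\ge\mathrm{wt}_P(q^\lambda\sigma^w)$. This is a finitely generated algebra containing $\cF_0$, and $\cR[t^{-1}]=R[t^{\pm1}]$. Let $\widehat\cR$ be the $t$-adic completion of $\cR[s^{-1}]$. The completion map of an algebra of finite type over a field is regular \cite[Tag 0AH2]{St}, so $\widehat\cR[t^{-1}]$ is a regular ring.

Since $\cF_{-k}\subset t^k\cR$, the lift of $\Psi$ makes $\widehat\cR$ a $D[t]$-algebra. By Theorem \ref{thmmain}\,(3),
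$$\widehat\cR/t\widehat\cR=D\otimes_{\Q[H_2(Y,\Z)]}\mathcal B,$$
where $\mathcal B$ is obtained from $QH^*(F)$ by inverting all $q^\lambda$ and all $S_F(d)$. The ring $\mathcal B$ is nonzero, by Theorem \ref{thmmain}\,(4). It is graded by $H_2(Y,\Z)$, and $S_F(d)$ is a unit of degree $d$. Hence $\widehat\cR/t\widehat\cR=D\otimes_\Q\mathcal B_0$ is a nonzero free $D$-module.

The element $t$ is a nonzerodivisor in the Jacobson radical of the Noetherian ring $\widehat\cR$. By the local criterion of flatness \cite[Theorem 22.3]{Mat}, $\widehat\cR$ is flat over $D[t]$. For a maximal ideal $\mathfrak m\subset D$, the ring $\widehat\cR/\mathfrak m\widehat\cR$ is thus nonzero and has no $t$-torsion. So it stays nonzero after inverting $t$, and $\widehat\cR[t^{-1}]$ is faithfully flat over $D$. Regularity descends under faithfully flat maps \cite[Theorem 23.7]{Mat}. Therefore $D$ is regular, and hence smooth over $\Q$. \qed

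\subsection{Counterexamples}\label{subsecsharp}

Let $\mathbb F_k$ denote the Hirzebruch surface. On $\mathbb F_1$, the fibre class $x$ and the $(-1)$-curve $\epsilon$ satisfy $x\star x=q^\epsilon\epsilon$.

\begin{example}
Let $f:\mathbb F_1\to\mathbb F_2$ be the double cover given by squaring on the fibres. Since $f$ is finite, $L_0=H^*(X)$. The curve $\epsilon$ maps isomorphically onto the $(-2)$-curve, so $c(\epsilon)=1$. Thus $x\in\cF_0$ but $x\star x\notin\cF_0$. Theorem \ref{thmmain}\,(1) therefore fails for general flat morphisms.
\end{example}

\begin{example}
Let $C$ be an elliptic curve. Consider the smooth morphism
$$f:\ X=(\mathbb F_1\times\mathbb F_1\times C)/(\Z/2)\longrightarrow Y=(\PP^1\times\PP^1\times C)/(\Z/2),$$
where the involution exchanges the first two factors and translates $C$ by a point of order two. Its fibre is $\PP^1\times\PP^1$. Curves of genus zero lift to the \'etale double covers. So we may compute quantum products there, by the K\"unneth formula \cite{Be2}, with the quantum variables of the two factors identified.

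Put $h=x_1+x_2$ and $p=x_1x_2$ in $H^*(Y)$. Then $h\star h-2p=2q$ and $p\star p=q^2$, so
$$(h\star h-2p)^{\star2}-4\,p\star p=0\quad\mbox{in }QH^*(Y).$$
The same expression in $f^*h$ and $f^*p$ equals $q^{2\epsilon}(\epsilon_1-\epsilon_2)^{\star2}$. The monomial $q^{2\epsilon}$ has weight $-4$. Its coefficient restricts to a nonzero class in $H^4(F)$, and so does not lie in $L_3$. The expression is thus nonzero in $Gr_0$. Hence no ring homomorphism $QH^*(Y)\to Gr$ extends $f^*$, and the local coefficients in Theorem \ref{thmmonodromy} cannot be avoided.
\end{example}

\begin{example}
Let $f:X\to\PP^1$ be an elliptic K3 surface. The quantum product of $X$ is the cup product, so $\Psi(q)=(f^*[\mathrm{pt}])^2=0$. Thus $\Psi$ need not be injective under (H2), even if $f$ is flat with connected fibres.
\end{example}

\section{Appendix: proof of Lemma \ref{lemmavirtual}}\label{secappendix}

We use the virtual pull-backs of \cite{Ma1}. They commute with projective push-forward, with flat pull-back and with each other, and they are functorial for compatible triples of obstruction theories. The triangles below are triangles of relative tangent complexes of derived mapping stacks, so they give compatible triples \cite{STV}. All Artin stacks that occur have affine stabilizers, and they may be replaced by open substacks of finite type.

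\subsection{Construction of the classes}
Let $\fM$ be the stack of prestable curves of genus zero with $n+1$ markings. As in \cite{Be2}, let $\fD$ be the stack of contractions $\tilde C\to C$ between such curves. The source map $\fD\to\fM$ is \'etale. The target map is flat, and the locus $\tilde C=C$ is dense in each of its fibres. To see this, add markings locally so that $C$ becomes stable. The target map is then the stabilization map of \cite{Be1}. In smooth local coordinates, the smoothing parameter of a node of $C$ is the product of the smoothing parameters of the nodes of $\tilde C$ separating its two branches.

For a family $u$ over $V$, put $\fD_u=V\times_\fM\fD$, using the target map. Then $M_u(\beta)$ parametrizes a point of $\fD_u$ together with a stable lift $v:\tilde C\to X$ of class $\beta$. Let $\pi$ be the universal curve $\tilde C$, and let $T_f=[T_X\to f^*T_Y]$, in degrees $0$ and $1$. The morphism $M_u(\beta)\to\fD_u$ has a relative obstruction theory dual to $R\pi_*v^*T_f$.

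This complex has amplitude $[0,1]$, and so does $R\pi_*(v^*T_f(-p_0))$, where $p_0$ is the marking $0$. Under (H1), the reason is that $T_f$ is a vector bundle. Under (H2), $T_Y$ is globally generated, so neither its pull-back to $\tilde C$ nor the twist of this by $-p_0$ has any $H^1$. We define $[M_u(\beta)]$ as the virtual pull-back of $[\fD_u]$. It has the stated dimension by Riemann--Roch.

\subsection{Proofs of (1), (2) and (4)}
The stack of all prestable maps to $Y$ of class $d$ is $\mathfrak N=N_n(d)\times_\fM\fD$. Pull-back by a contraction does not change the cohomology of a vector bundle. Hence the virtual class of $\mathfrak N$ is the flat pull-back of $[N_n(d)]^{\vir}$. By \eqref{eqdecomp}, it is the push-forward of $\sum r_j[\fD_{u_j}]$. The triangle $T_f\to T_X\to f^*T_Y$ gives a compatible triple for $M_n(\beta)\to\mathfrak N\to\fM$. So $[M_n(\beta)]^{\vir}$ is the virtual pull-back of $[\mathfrak N]^{\vir}$, and (1) follows from compatibility with push-forward.

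Flatness gives $g^![\fD_u]=[\fD_{ug}]$, which implies (2). In (4), the stacks and their obstruction theories are the same on the two sides. This is because, by transversality, $T_f$ restricts to $T_F$ on $F$ and to the relative tangent complex of $X_u\to\PP^1$ on $X_u$.

\subsection{Proof of (3)}
Put $\mathfrak E=\fD_{u'}\times_V\fD_{u''}$. A point of $\mathfrak E$ is a point of $\fD_u$ together with a node of $\tilde C$ separating the two halves of $C$. So $\mathfrak E\to\fD_u$ is finite, and it is an isomorphism on the dense open loci where $\tilde C=C$. Therefore $[M_u(\beta)]$ is the push-forward of the virtual pull-back of $[\mathfrak E]$ to
$$M_u(\beta)\times_{\fD_u}\mathfrak E=\coprod_{\beta'+\beta''=\beta}M'\times_{X_0'}M'',$$
where $M'=M_{u'}(\beta')$ and $M''=M_{u''}(\beta'')$.

Let $\rho^!$ be the bivariant class for $M'\to X_0'$ defined as follows. First pull back flatly to $\fD_{u'}\times_VX_0'$, and then pull back virtually by means of $R\pi'_*(v^*T_f(-p_0))$. On the glued curve we have the triangle
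$$R\pi'_*\big(v^*T_f(-p_0)\big)\longrightarrow R\pi_*v^*T_f\longrightarrow R\pi''_*v^*T_f .$$
It gives a compatible triple for $M'\times_{X_0'}M''\to\fD_{u'}\times_VM''\to\mathfrak E$. So the virtual pull-back of $[\mathfrak E]$ is $\rho^![M'']$.

Since $u'$ is transverse, $X_0'\to V$ is a local complete intersection morphism with tangent complex $T_f$. The triangle
$$R\pi'_*\big(v^*T_f(-p_0)\big)\longrightarrow R\pi'_*v^*T_f\longrightarrow\ev_0^*T_f$$
then gives $[M']=\rho^![X_0']$. Finally, $X_0'$ is smooth and $\rho^!$ commutes with $\Delta^!$, so
$$\rho^![M'']=\rho^!\Delta^!\big([X_0']\times[M'']\big)=\Delta^!\big([M']\times[M'']\big).$$
This proves (3). \qed

\end{document}
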